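\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\LL}{\log\log n}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{The Minimal Penalty for Markov Order Estimation\\ without an Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how small the penalty of the maximum likelihood estimator of the order of a Markov chain can be when the candidate orders are not bounded. Let $d_k=(m-1)m^k$ be the dimension of the model of order $k$ on $m$ letters. We prove that the penalty $c\,d_k\log\log n$ is strongly consistent for all irreducible chains if and only if $c>(m-1)^{-2}$. This answers a question of Csisz\'ar and Shields that was left open by van Handel. The smallest penalties previously known to work were of order $d_k\log n$. We also show that the iterated logarithm need not multiply the dimension. The penalty $\alpha k\log\log n+b\,d_k$ is strongly consistent for all irreducible chains if $\alpha>1$ and $b>\beta_m$, and it is not if $\alpha\le1$ or $b<\beta_m$, where $\beta_m\in(1/2,1)$ is explicit. Finally, a penalty of order $\log\log n$ per leaf recovers the context tree of any stationary ergodic process, with no bound on the depth.
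\end{abstract}

\section{Introduction}

This paper concerns the order estimation problem for Markov chains on a finite alphabet, in which the length of the memory has to be found from one sample path of size $n$. The usual estimator maximizes the log-likelihood minus a penalty. The penalty must be large enough to prevent overfitting, and any excess delays the detection of real dependence. One therefore looks for the smallest penalty that gives strong consistency, meaning that with probability one the estimator equals the true order for all large $n$.

Write $m$ for the size of the alphabet and $d_k=(m-1)m^k$ for the number of parameters of the model of order $k$. Akaike's penalty $d_k$ is not consistent \cite{katz}. When an upper bound on the order is known, Finesso \cite{finesso} proved that a large multiple of $d_k\LL$ suffices, in analogy with the criterion of Hannan and Quinn for autoregressions \cite{hq}. Without an upper bound the problem is harder, because the true model competes with models that have as many parameters as there are observations. Kieffer \cite{kieffer} obtained consistency with a large penalty. Csisz\'ar and Shields \cite{cs} proved it for the penalty $\frac12d_k\log n$ of the Bayesian Information Criterion (BIC), and Csisz\'ar \cite{csiszar} for $c\,d_k\log n$ with any $c>0$. The last two works raised the question of whether the factor $\log n$ is the price of having no upper bound, or whether $\LL$ is still enough.

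The closest result is due to van Handel \cite{vh}. He proved that a large multiple of $d_k\LL$ is strongly consistent if the candidate orders are restricted to $k\le\alpha^\star\log n$, where $\alpha^\star$ depends on the unknown chain, and he left the removal of this cutoff as an open problem. Gassiat and van Handel \cite{gvh} later obtained penalties of order $\LL$ without a cutoff for nested models of independent observations. To our knowledge the Markov case has remained open.

Our starting point is the argument used by Cerqueira and Leonardi \cite{cl} to estimate the number of communities of a stochastic block model, which has its roots in work on hidden Markov models \cite{finesso,liu,gb}. The maximum likelihood is compared, uniformly over all samples, with the Krichevsky-Trofimov (KT) mixture \cite{kt}. Since the mixture is a probability distribution, it seldom exceeds the true law by much, and the resulting bounds can be summed over all orders. The comparison costs $\frac12\log n$ per parameter, which is too much for our purpose. However, we need the mixture only in the proof, so it may depend on the true law. We center its prior at the true transition probabilities and tune the width of the prior to the expected number of occurrences of each word. The cost then drops to a constant per parameter for nearly all words.

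Mixing over the width of a prior to obtain an iterated logarithm goes back to Robbins \cite{robbins}. Products of mixture martingales were used by Kaufmann and Koolen \cite{kk} for adaptively sampled one-parameter exponential families. They do not discuss order estimation, but for $m=2$ their inequality and a union bound would give consistency for a large multiple of $d_k\LL$. That inequality charges an iterated logarithm to every word, and this charge has to be removed to find the minimal penalty.

Our main contribution is a positive answer to the question above, with the exact constant: $c\,d_k\LL$ is strongly consistent for all irreducible chains if and only if $c>(m-1)^{-2}$. We deduce this from the consistency of the much smaller penalty $\alpha k\LL+b\,d_k$, for which we find the thresholds in both $\alpha$ and $b$. In particular, Akaike's criterion becomes strongly consistent, with no upper bound, once $(1+\epsilon)k\LL$ is added to its penalty. The threshold in $b$ is a minimal penalty in the sense of Birg\'e and Massart \cite{bm}; see \cite{glerasle} for a related phenomenon in the oracle approach to context trees.

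The method also applies to context trees. Csisz\'ar and Talata \cite{ct} proved the consistency of BIC for stationary ergodic processes when the depth is $o(\log n)$, and Garivier \cite{garivier} removed this restriction for sources of finite memory. Garivier and Leonardi \cite{gl} bounded the probability of overestimation with no restriction on the depth or the memory, and their bound is summable when the penalty per leaf is a large multiple of $\log n$. For complete trees of any depth, we prove that $(1+\epsilon)\LL$ per leaf is enough for every stationary ergodic process.

Section~\ref{defs} fixes the notation, and Section~\ref{est} introduces the centered mixture and states the results. Consistency is proved in Section~\ref{proof} and minimality in Section~\ref{minimal}. Section~\ref{trees} treats context trees and Section~\ref{discussion} contains a discussion. Auxiliary results are proved in the Appendix.

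\section{Markov Chains and Context Trees}\label{defs}

Let $A$ be an alphabet with $m\ge2$ letters and let $X_1,X_2,\dots$ be a stationary ergodic process on $A$. For a word $w$ of length $|w|\ge0$ put $P(w)=\Prob(X_1^{|w|}=w)$, and for $P(s)>0$ put $p_s(a)=P(sa)/P(s)$. We call $s$ a \emph{memory word} if
\[
P(wsa)P(s)=P(ws)P(sa)\qquad\text{for all words $w$ and all $a\in A$.}
\]
Words of probability zero are memory words. If $s$ is a memory word then so is $ws$, and $p_{ws}=p_s$ when $P(ws)>0$.

The process is an \emph{irreducible Markov chain of order $k_0$} if $k_0$ is the smallest $k$ such that all elements of $A^k$ are memory words. The blocks of length $k_0$ with positive probability then form an irreducible chain, which may be periodic. We denote by $p_{\min}$ the smallest positive value of $p_s(a)$, $s\in A^{k_0}$. The chain has \emph{full support} if $P(w)>0$ for all $w$. The \emph{uniform source} is the chain with $P(w)=m^{-|w|}$.

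A set of words is \emph{suffix-free} if none of its elements is a suffix of another. A \emph{tree} is a finite set $T$ of words, called leaves, such that each left-infinite sequence has exactly one suffix in $T$. Its \emph{internal nodes} are the proper suffixes of its leaves, and there are fewer than $|T|$ of them. The context tree of the process, which may be infinite, has as internal nodes the words that are not memory words.

The counters of the sample $X_1^n$ are
\[
N_n(s,a)=\#\{i\colon |s|<i\le n,\ X_{i-|s|}^{i-1}=s,\ X_i=a\},\qquad N_n(s)=\sum_{a\in A}N_n(s,a).
\]
The word $s$ is \emph{visited} if $N_n(s)\ge1$. For a finite suffix-free set $S$ define
\[
\log\ML_n(S)=\sum_{s\in S}\sum_{a\in A}N_n(s,a)\log\frac{N_n(s,a)}{N_n(s)},\qquad
G_n(S)=\sum_{s\in S}\sum_{a\in A}N_n(s,a)\log\frac{N_n(s,a)}{N_n(s)p_s(a)},
\]
where terms with $N_n(s,a)=0$ vanish. We write $G_n(s)$ for $G_n(\{s\})\ge0$, and $|S|_+$ for the number of words of positive probability in $S$. We discard the null event on which some word of probability zero occurs.

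The maximum likelihood over chains of order at most $k$, with free initial distribution, is $\ML_n(A^k)$. For a chain of order $k_0$ and $k_0\le k<n$ set
\[
\Lambda_n(k)=\log\ML_n(A^k)-\log\ML_n(A^{k_0}).
\]
The difference $\log\ML_n(A^k)-G_n(A^k)$ is the true conditional log-likelihood of $X_{k+1}^n$ given $X_1^k$. Hence
\begin{equation}\label{lambdaG}
G_n(A^k)-G_n(A^{k_0})\;\le\;\Lambda_n(k)\;\le\; G_n(A^k)+k\log\frac1{p_{\min}},\qquad G_n(A^k)\le n\log\frac1{p_{\min}}.
\end{equation}

Logarithms are natural unless a base is shown, and $D(\cdot\|\cdot)$ is the Kullback-Leibler divergence. The letters $C,c_1,c_2$ denote positive constants. They may depend on the law of the process and on parameters already fixed, but not on $n$, $k$ or the word under consideration.

\section{The Penalized Order Estimator}\label{est}

Given a penalty function $\pen(k,n)$, the estimator of the order is
\begin{equation}\label{khat}
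\hat k_n=\argmax_{0\le k<n}\,\{\log\ML_n(A^k)-\pen(k,n)\},
\end{equation}
with ties broken arbitrarily.

We analyze it through the following mixture. For a distribution $p$ on $A$ and $t>0$, let $\KT_{p,t}$ be the mixture of i.i.d.\ laws under the Dirichlet prior with parameters $tp(a)+\frac12$, $a\in A$. If the letter $a$ occurs $N_a$ times in $y\in A^N$, then
\begin{equation}\label{ktdef}
\KT_{p,t}(y)=\frac{\prod_{a\in A}\prod_{i=0}^{N_a-1}\bigl(tp(a)+i+\frac12\bigr)}{\prod_{i=0}^{N-1}\bigl(t+i+\frac m2\bigr)}.
\end{equation}
This is the usual KT distribution after $t$ fictitious observations with frequencies $p$. When $p(y)=\prod_i p(y_i)>0$ we put
\[
R_{p,t}(y)=\frac{\KT_{p,t}(y)}{p(y)},\qquad q(a)=\frac{N_a}{N},\qquad G_p(y)=N\,D(q\|p).
\]
Thus $G_p(y)$ is the maximized log-likelihood ratio, and $\log R_{p,t}(y)\le G_p(y)$. The next proposition, proved in the Appendix, gives bounds in the opposite direction. It plays the role of \cite[Proposition~1]{cl}. By giving up a fraction of $G_p(y)$ we avoid the term of order $\log N$.

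\begin{proposition}\label{prop:kt}
Let $N\ge1$ and $y\in A^N$ with $p(y)>0$.
\begin{enumerate}
\item[(i)] If $0\le\eta<1$ and $q(a)\ge(1-\eta)p(a)$ for all $a$, then for every $t>0$
\[
\log R_{p,t}(y)\;\ge\;(1-\eta)\frac{N}{N+t}\,G_p(y)-\frac{m-1}2\log\Bigl(1+\frac Nt\Bigr)-\frac m{2t}.
\]
\item[(ii)] For every $\theta\in(0,1)$ there is a constant $C$, depending only on $\theta$ and $p$, such that
\[
\max_{0\le i\le\log_2N}\log R_{p,2^i}(y)\;\ge\;\theta\,G_p(y)-C.
\]
\end{enumerate}
\end{proposition}

To define the threshold, let $Z_\lambda$ be a Poisson variable with mean $\lambda$ and set
\[
\phi(\lambda)=\E\Bigl[Z_\lambda\log\frac{Z_\lambda}\lambda\Bigr],\qquad
g_m(\lambda)=\frac{m\,\phi(\lambda/m)-\phi(\lambda)}{m-1},\qquad \beta_m=\sup_{\lambda>0}g_m(\lambda).
\]
The function $g_m$ is continuous, and Lemma~\ref{lem:beta} in the Appendix shows that $1/2<\beta_m<1$. Numerically, $\beta_2\approx0.61$. The threshold of a chain is
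\[
b^\star=\begin{cases}
0&\text{if some word has probability zero,}\\
1/2&\text{if the chain has full support and is not the uniform source,}\\
\beta_m&\text{for the uniform source.}
\end{cases}
\]
We can now state the main results.

\begin{thm}[consistency]\label{thm:main}
Let the process be an irreducible Markov chain of order $k_0$. Suppose that $\pen(k,n)=o(n)$ for each $k$, and that for some $\alpha>1$ and $b>b^\star$
\begin{equation}\label{pencond}
\pen(k+1,n)-\pen(k,n)\;\ge\;\alpha\LL+b\,(d_{k+1}-d_k)\qquad\text{for all }k\ge k_0
\end{equation}
when $n$ is large. Then $\hat k_n=k_0$ eventually almost surely.
\end{thm}

\begin{thm}[minimality]\label{thm:min}
Let the process be a Markov chain of order $k_0$ with full support. Suppose that one of the following holds for all large $n$:
\begin{enumerate}
\item[(i)] $\pen(k_0+1,n)-\pen(k_0,n)\le\LL+C$;
\item[(ii)] $\pen(k,n)-\pen(k_0,n)\le b\,d_k+Ck\log n$ for all $k>k_0$, where $b<b^\star$ is a constant.
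\end{enumerate}
Then almost surely $\hat k_n\ne k_0$ for infinitely many $n$.
\end{thm}

\begin{corollary}\label{cor}
The penalty $\alpha k\LL+b\,d_k$ is strongly consistent for all irreducible chains on $A$ if $\alpha>1$ and $b>\beta_m$, and it is not if $\alpha\le1$ or $b<\beta_m$. The penalty $c\,d_k\LL$ is strongly consistent for all irreducible chains on $A$ if and only if $c>(m-1)^{-2}$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:main}, and from Theorem~\ref{thm:min} applied to the uniform source. For the second, note that $d_{k+1}-d_k=(m-1)^2m^k$. If $1<\alpha<c(m-1)^2$, the increments of $c\,d_k\LL$ are at least
\[
\alpha\LL+\bigl(c-\alpha(m-1)^{-2}\bigr)(d_{k+1}-d_k)\LL,
\]
so \eqref{pencond} holds with $b=1$ for large $n$. If $c(m-1)^2\le1$, Theorem~\ref{thm:min}(i) applies to the uniform source.
\end{proof}

For context trees we take a penalty $\rho_n>0$ per leaf and define
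\[
\hat T_n=\argmax_{T}\,\{\log\ML_n(T)-\rho_n|T|\},
\]
where $T$ ranges over all trees. The maximum is attained because $\ML_n(T)\le1$ and only finitely many trees have a given size. Our trees are complete, as in \cite{wst}, and every leaf is charged. This differs from the convention of \cite{ct,gl}, where only visited leaves are kept.

\begin{thm}[context trees]\label{thm:tree}
Let the process be stationary and ergodic. Suppose that $\rho_n=o(n)$ and $\liminf\rho_n/\LL>1$. Then for each word $u$, eventually almost surely, $u$ is an internal node of $\hat T_n$ if and only if $u$ is not a memory word. For $m=2$ the constant $1$ cannot be lowered.
\end{thm}

Thus every truncation of the context tree is eventually recovered, and a finite context tree is eventually recovered exactly.

\section{Proof of the Consistency Theorem}\label{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:over}, which excludes orders above $k_0$, and Proposition~\ref{prop:under}, which excludes orders below $k_0$. Nearly all the work is in the first.

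\subsection{Non-overestimation}

\begin{proposition}\label{prop:over}
Let the process be an irreducible Markov chain of order $k_0$ and let $b>b^\star$. There is a constant $C_0$ such that, eventually almost surely,
\begin{equation}\label{uniform}
\Lambda_n(k)\;\le\; b\,d_k+C_0\LL\qquad\text{for all }k_0<k<n.
\end{equation}
Under the hypotheses of Theorem~\ref{thm:main}, $\hat k_n\le k_0$ eventually almost surely.
\end{proposition}

We first prove an inequality, valid for any stationary ergodic process, in which an iterated logarithm is charged only to words with unusual counters. We then show that a Markov chain has few such words. For $0<\delta<1/2$, call $s$ \emph{$\delta$-typical} at time $n$ if
\[
nP(s)\ge1/\delta\qquad\text{and}\qquad|N_n(s,a)-nP(sa)|\le\delta\,nP(sa)\quad\text{for all }a\in A.
\]
This is a word-by-word version of the typicality of \cite{cs,csiszar}. Let $U_{n,\delta}(S)$ be the number of words of $S$ that are visited and not $\delta$-typical, and put
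\[
\gamma(\theta)=\frac{m-1}2\log\frac1{1-\theta}.
\]

\begin{lemma}\label{lem:master}
Let $\mathcal S$ be a countable family of finite suffix-free sets of memory words, whose distributions $p_s$ all belong to one finite set. Let $h\colon\mathcal S\to[0,\infty)$ satisfy $\sum_{S}e^{-h(S)}<\infty$. For every $\theta\in(0,1)$ and $\epsilon>0$ there is $\delta\in(0,1/2)$ such that, eventually almost surely,
\begin{equation}\label{master}
G_n(S)\;\le\;\frac{1+\epsilon}\theta\Bigl[\bigl(1+U_{n,\delta}(S)\bigr)\LL+h(S)+\gamma(\theta)|S|_+\Bigr]\qquad\text{for all }S\in\mathcal S.
\end{equation}
\end{lemma}

\begin{proof}
Words of probability zero contribute nothing and are ignored. Define $\eta>0$ by $(1+\eta)^2=1+\epsilon$ and let $\theta'=\theta/(1+\eta)$. Choose $\delta$ so small that
\begin{equation}\label{delta}
(1-2\delta)(1-\delta)\theta\ge\theta',\qquad (m-1)\log(1+\delta)+\frac{m\delta}{1-\theta}-\log(1-\delta)\le\eta\,\gamma(\theta).
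\end{equation}
For $j\ge1$ let $\nu_j=(1+\delta)^j$, $J_j=1+\lfloor\log_2\nu_{j+1}\rfloor$ and $t_{s,j}=\nu_jP(s)(1-\theta)/\theta$. Define
\[
M_{s,j}(y)=(1-\delta)R_{p_s,t_{s,j}}(y)+\frac\delta{J_j}\sum_{i=0}^{J_j-1}R_{p_s,2^i}(y).
\]
Let $Y_s^{(n)}$ be the string of the $N_n(s)$ letters that follow the occurrences of $s$ in $X_1^n$, so that $G_n(s)=G_{p_s}(Y_s^{(n)})$.

For fixed $S$ and $j$, the product $\prod_{s\in S}M_{s,j}(Y_s^{(n)})$ is a nonnegative supermartingale in $n$ with initial value $1$. Indeed, at most one $s\in S$ is a suffix of $X_1^n$, and only its factor changes at time $n+1$. In that case $X_{n+1}$ has conditional law $p_s$ given $X_1^n$. Since each $\KT_{p,t}$ is the law of a process, we have
\[
\sum_{a\colon p_s(a)>0}p_s(a)M_{s,j}(ya)\le M_{s,j}(y).
\]
By Ville's maximal inequality, the probability that the product ever exceeds $j^{1+\eta/2}e^{h(S)}$ is at most $j^{-1-\eta/2}e^{-h(S)}$. This is summable over $S$ and $j$, so almost surely it happens for only finitely many pairs $(S,j)$. From now on let $j$ be given by $\nu_j\le n<\nu_{j+1}$. Then $\log j\le\LL+C$, and eventually almost surely
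\begin{equation}\label{ville}
\sum_{s\in S}\log M_{s,j}(Y_s^{(n)})\;\le\;(1+\eta)\LL+h(S)\qquad\text{for all }S\in\mathcal S.
\end{equation}

We now bound each term of this sum from below. If $s$ is not visited, both the term and $G_n(s)$ are zero. If $s$ is $\delta$-typical, write $N=N_n(s)$ and $t=t_{s,j}$. Then
\[
(1-\delta)\frac\theta{1-\theta}\le\frac Nt\le(1+\delta)^2\frac\theta{1-\theta},\qquad t\ge\frac{1-\theta}{2\delta},\qquad\frac{N_n(s,a)}{N}\ge(1-2\delta)p_s(a).
\]
In particular $N/(N+t)\ge(1-\delta)\theta$ and $1+N/t\le(1+\delta)^2/(1-\theta)$. Keeping only the first term of $M_{s,j}$, we obtain from Proposition~\ref{prop:kt}(i) and \eqref{delta} that
\[
\log M_{s,j}(Y_s^{(n)})\;\ge\;\theta'G_n(s)-(1+\eta)\gamma(\theta).
\]
For any other visited word we have $1\le N_n(s)<\nu_{j+1}$, and Proposition~\ref{prop:kt}(ii) gives
\[
\log M_{s,j}(Y_s^{(n)})\;\ge\;\theta'G_n(s)-C-\log(J_j/\delta)\;\ge\;\theta'G_n(s)-(1+\eta)\LL
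\]
for large $n$. This is uniform in $s$ because there are finitely many distributions $p_s$. Substituting these bounds in \eqref{ville} and dividing by $\theta'$ gives \eqref{master}.
\end{proof}

By the ergodic theorem, a fixed word of positive probability is eventually $\delta$-typical. Taking $\mathcal S=\{S\}$ and letting $\theta\to1$ and $\epsilon\to0$, we get
\begin{equation}\label{lil}
\limsup_{n\to\infty}\frac{G_n(S)}{\LL}\le1\qquad\text{almost surely}
\end{equation}
for each fixed finite suffix-free set $S$ of memory words.

In the rest of this subsection the process is an irreducible Markov chain of order $k_0$. Put
\[
K_n=\lfloor2\log_mn\rfloor,\qquad\omega_n=(\log n)^5.
\]
At time $n$ a word $s$ is \emph{frequent} if $nP(s)\ge\omega_n$, \emph{rare} if $nP(s)\le1/\omega_n$, and \emph{critical} otherwise.

\begin{lemma}\label{lem:few}
Let $0<\delta<1/2$. Eventually almost surely, for all $k_0\le k\le K_n$, at most $m^k/\log n$ words of $A^k$ are either frequent and not $\delta$-typical, or rare and visited.
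\end{lemma}

\begin{proof}
Let $n_j=\lceil(1+\delta/4)^j\rceil$. We take $j$ large, so that $n_{j+1}\le(1+\delta/3)n_j$, $\omega_{n_j}\ge1/\delta$ and $K_{n_{j+1}}\le\delta n_j/8$. For $k_0\le k\le K_{n_{j+1}}$, say that $s\in A^k$ is \emph{marked} at stage $j$ in either of two cases:
\begin{enumerate}
\item $n_{j+1}P(s)\ge\omega_{n_j}$, and $|N_r(s,a)-rP(sa)|>\frac\delta4\,rP(sa)$ for some $a\in A$ and some $r\in\{n_j,n_{j+1}\}$;
\item $n_jP(s)\le1/\omega_{n_j}$ and $N_{n_{j+1}}(s)\ge1$.
\end{enumerate}
The counters are nondecreasing in $n$, and $(1+\delta/4)(1+\delta/3)\le1+\delta$ and $(1-\delta/4)/(1+\delta/3)\ge1-\delta$. Hence a word of one of the two kinds in the statement, at a time $n\in[n_j,n_{j+1}]$, is marked at stage $j$.

We have $\E N_r(s,a)=(r-k)P(sa)$, and Lemma~\ref{lem:var} in the Appendix gives $\operatorname{Var}N_r(s,a)\le Cj\,rP(sa)$. Also, either $P(sa)=0$ or $P(sa)\ge p_{\min}P(s)$. By Chebyshev's inequality the first case has probability at most $Cj/\omega_{n_j}\le Cj^{-4}$. The second has probability at most $n_{j+1}P(s)\le Cj^{-5}$.

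By Markov's inequality, the probability that more than $m^k/\log n_{j+1}$ words of $A^k$ are marked is at most $Cj^{-3}$. There are at most $Cj$ values of $k$, and $\sum_jj^{-2}<\infty$. The Borel-Cantelli lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem:critical}
If the chain is not the uniform source, then for large $n$ and all $k\ge k_0$ at most $m^k(\log n)^{-1/3}$ words of $A^k$ are critical.
\end{lemma}

\begin{proof}
A word $s\in A^k$ of positive probability has $P(s)\ge e^{-C(k+1)}$. For large $n$, critical words therefore exist only if $k\ge c_1\log n$, which we assume. If some word of length $l$ has probability zero, cutting words into blocks of length $l$ gives
\begin{equation}\label{forbidden}
|A^k|_+\le m^k(1-m^{-l})^{\lfloor k/l\rfloor},
\end{equation}
and the claim follows.

Suppose now that the chain has full support, and fix $z\in A^{k_0}$. We claim that there are words $v,v'$ of equal length with $P(zvz)\ne P(zv'z)$. Otherwise $P(zvz)\le m^{-|v|}$ for all $v$. Full support and the Markov property give $P(v)\le CP(zvz)$, so that $P(v)\le Cm^{-|v|}$. The entropy rate is then $\log m$, which holds only for the uniform source.

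Let $l=|zvz|$ and $\Delta=\log P(zv'z)-\log P(zvz)\ne0$. Draw $s$ uniformly from $A^k$ and cut it into $\lfloor k/l\rfloor$ blocks of length $l$ and a remainder. The number $Q$ of blocks equal to $zvz$ or $zv'z$ is binomial with parameters $\lfloor k/l\rfloor$ and $2m^{-l}$. In particular $\E[(Q+1)^{-1}]\le C/k$.

Condition on the positions of these $Q$ blocks and on all letters outside them. The $Q$ choices between $zvz$ and $zv'z$ are then independent and fair. By the Markov property, each change from $zvz$ to $zv'z$ adds $\Delta$ to $\log P(s)$. Thus $\log P(s)$ is a constant plus $\Delta$ times a Binomial$(Q,1/2)$ variable, whose atoms have mass at most $(Q+1)^{-1/2}$. The word $s$ is critical when $\log P(s)$ lies in a given interval of length $10\LL$. This has probability at most
\[
\Bigl(1+\frac{10\LL}{|\Delta|}\Bigr)\E\bigl[(Q+1)^{-1/2}\bigr]\;\le\;\frac{C\LL}{\sqrt{\log n}},
\]
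which is smaller than $(\log n)^{-1/3}$ for large $n$.
\end{proof}

For the uniform source all words of a given length are critical at the same time. Their counters are then nearly Poisson, and this is the origin of $\beta_m$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:poisson}
For the uniform source, almost surely,
\[
\max_{k\colon 1/\omega_n<n/m^k<\omega_n}\;\Bigl|\frac{G_n(A^k)}{d_k}-g_m\Bigl(\frac{n-k}{m^k}\Bigr)\Bigr|\;\longrightarrow\;0.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:over}]
Fix $b'\in(b^\star,b)$. We show that, eventually almost surely,
\begin{equation}\label{goal}
G_n(A^k)\le b'd_k+C(k+\LL)\qquad\text{for all }k_0<k<n.
\end{equation}
Together with \eqref{lambdaG} this gives \eqref{uniform}, because any multiple of $k$ is at most $(b-b')d_k$ plus a constant.

If $k>K_n$ then $d_k\ge n^2$, and \eqref{goal} follows from the last inequality in \eqref{lambdaG}. If the source is uniform and the words of $A^k$ are critical, \eqref{goal} follows from Lemma~\ref{lem:poisson}, since $g_m\le\beta_m<b'$.

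In all remaining cases, Lemmas~\ref{lem:few} and~\ref{lem:critical} show that for any fixed $\delta$, eventually almost surely,
\[
U_{n,\delta}(A^k)\le2m^k(\log n)^{-1/3}.
\]
Apply Lemma~\ref{lem:master} with $\mathcal S=\{A^k\colon k\ge k_0\}$ and $h(A^k)=k$. Simultaneously for these $k$ we obtain
\[
G_n(A^k)\le\frac{1+\epsilon}\theta\Bigl[\LL+k+\gamma(\theta)|A^k|_++\frac{2\LL}{(\log n)^{1/3}}\,m^k\Bigr].
\]
The coefficient of $m^k$ in the last term tends to zero. If the chain has full support then $b'>1/2$. Since $\gamma(\theta)/\theta\to(m-1)/2$ as $\theta\to0$, we can choose $\theta$ and $\epsilon$ with $(1+\epsilon)\gamma(\theta)/\theta<(m-1)b'$, and \eqref{goal} follows. If the chain does not have full support, take $\theta=\epsilon=1/2$. By \eqref{forbidden}, the contribution of $|A^k|_+$ is at most $b'd_k/2+C$, and \eqref{goal} follows again.

For the second assertion, summing \eqref{pencond} gives
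\[
\pen(k,n)-\pen(k_0,n)\ge\alpha(k-k_0)\LL+b\,(d_k-d_{k_0}).
\]
By \eqref{uniform}, the right-hand side eventually exceeds $\Lambda_n(k)$ for all $k\ge k_0+C_0+1$. For each of the finitely many other $k>k_0$, \eqref{lambdaG} and \eqref{lil} give $\Lambda_n(k)<\alpha\LL$ eventually almost surely. So eventually no $k>k_0$ attains the maximum in \eqref{khat}.
\end{proof}

\subsection{Non-underestimation}

This part is standard; see for example \cite{cs}.

\begin{proposition}\label{prop:under}
Under the hypotheses of Theorem~\ref{thm:main}, $\hat k_n\ge k_0$ eventually almost surely.
\end{proposition}

\begin{proof}
Let $H_k$ be the conditional entropy of $X_{k+1}$ given $X_1^k$. By the ergodic theorem, $n^{-1}\log\ML_n(A^k)\to-H_k$ almost surely for each $k$. If $k<k_0$ then $H_k>H_{k_0}$, since equality would make the order at most $k$. As the penalties are $o(n)$, each of the finitely many $k<k_0$ eventually has a smaller criterion than $k_0$.
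\end{proof}

\section{Proof of the Minimality Theorem}\label{minimal}

In this section the chain has order $k_0$ and full support. The two parts of Theorem~\ref{thm:min} correspond to overfitting by one order and to overfitting by a multiple of $\log n$ orders.

The first part uses two classical facts. Let $W_n$ be the partial sums of a centered function of a stationary, irreducible and aperiodic finite chain, with $\operatorname{Var}W_n/n\to\sigma^2>0$. Then, on a suitable probability space, $W_n=\sigma B(n)+O(n^{1/2-\eta})$ almost surely, for a standard Brownian motion $B$ and some $\eta>0$ \cite{ps}. By Kolmogorov's test \cite{im}, for every constant $C$ we almost surely have $B(t)^2>2t(\log\log t+C)$ for arbitrarily large $t$. The same holds along the integers, since $B(t)-B(\lfloor t\rfloor)=O(\sqrt{\log t})$.

\begin{lemma}\label{lem:lower1}
Almost surely, $\limsup_{n\to\infty}\,[\Lambda_n(k_0+1)-\LL]=\infty$.
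\end{lemma}

\begin{proof}
Fix $z\in A^{k_0}$, $a\in A$ and two distinct words $s_1,s_2\in A^{k_0+1}$ with suffix $z$. Put $p=p_z(a)\in(0,1)$, $q_i=N_n(s_i,a)/N_n(s_i)$ and $\bar q=N_n(z,a)/N_n(z)$.

Removing the factor of time $k_0+1$ from the maximized likelihood of order $k_0$ can only increase it. Hence $\Lambda_n(k_0+1)$ is at least the sum, over $s\in A^{k_0+1}$, of $N_n(s)$ times the divergence between the empirical transition law of $s$ and that of its suffix of length $k_0$. We keep the terms $s_1,s_2$ and merge all letters other than $a$. Writing $D$ also for the divergence between Bernoulli laws, we get
\[
\Lambda_n(k_0+1)\ge N_n(s_1)D(q_1\|\bar q)+N_n(s_2)D(q_2\|\bar q).
\]
By the law of the iterated logarithm for finite chains, each fixed counter is within $O(n^{0.6})$ of its mean. So $q_1$, $q_2$ and $\bar q$ are $p+O(n^{-0.4})$. A Taylor expansion, followed by minimization over $\bar q$, gives
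\[
\Lambda_n(k_0+1)\ge\sum_{i=1}^2\frac{nP(s_i)(q_i-\bar q)^2}{2p(1-p)}-o(1)\ge\frac{n(q_1-q_2)^2}{2\sigma^2}-o(1),
\]
where $\sigma^2=p(1-p)\bigl(P(s_1)^{-1}+P(s_2)^{-1}\bigr)$. Moreover $n(q_1-q_2)=W_n+O(n^{0.2})$, with
\[
W_n=\frac{N_n(s_1,a)-pN_n(s_1)}{P(s_1)}-\frac{N_n(s_2,a)-pN_n(s_2)}{P(s_2)}.
\]
This is a partial sum of a function of the chain of blocks of length $k_0+2$, which is irreducible and aperiodic. Its terms are martingale differences with variance $\sigma^2$. The first fact above gives $\Lambda_n(k_0+1)\ge B(n)^2/(2n)-o(1)$, and the second completes the proof.
\end{proof}

\begin{lemma}\label{lem:lower2}
Let $b'<b^\star$. There is $c_2>0$ such that almost surely, for infinitely many $n$, some $k\ge c_2\log n$ with $k\le K_n$ satisfies $G_n(A^k)\ge b'd_k$.
\end{lemma}

\begin{proof}
For the uniform source, choose $\lambda$ with $g_m(\lambda)>b'$ and apply Lemma~\ref{lem:poisson} along $n=k+\lfloor\lambda m^k\rfloor$.

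In the other case $b'<1/2$. Take $k=k_n=\lceil c_2\log n\rceil$, with $c_2$ so small that $nP(s)\ge\sqrt n$ for all $s\in A^{k}$ when $n$ is large. Then $k\le K_n$ and all words of $A^k$ are frequent. Let $Y_{s,1},Y_{s,2},\dots$ be the letters that follow the successive occurrences of $s$. For fixed $k\ge k_0$ these sequences are independent over $s\in A^k$, and each is i.i.d.\ with law $p_s$, because the chain can be generated from such an array \cite{billingsley}. For $L>0$ and $0<\delta<1/2$ define the independent variables
\[
\xi_s=\min\Bigl\{L,\ \min_{N\colon|N-nP(s)|\le\delta nP(s)}G_{p_s}(Y_{s,1},\dots,Y_{s,N})\Bigr\}.
\]
By Donsker's theorem and a second order expansion of the divergence, as $nP(s)\to\infty$ with $p_s$ fixed, $\xi_s$ converges in law to
\[
\min\Bigl\{L,\ \min_{|v-1|\le\delta}\frac{\|B(v)\|^2}{2v}\Bigr\},
\]
where now $B$ is a standard Brownian motion in $\mathbb R^{m-1}$. The mean of this limit tends to $(m-1)/2$ as $\delta\to0$ and $L\to\infty$.

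Fix $b'<b''<b'''<1/2$. There are finitely many distributions $p_s$, so we can fix $\delta$ and $L$ such that $\E\xi_s\ge(m-1)b'''$ for all $s\in A^{k_n}$ and all large $n$. By Hoeffding's inequality,
\[
\Prob\Bigl(\sum_{s\in A^k}\xi_s<b''d_k\Bigr)\le\exp(-m^{k}/C),
\]
which is summable in $n$. If $s$ is $\delta$-typical then $G_n(s)\ge\xi_s$. Lemma~\ref{lem:few} therefore gives, eventually almost surely,
\[
G_n(A^k)\ge b''d_k-Lm^k/\log n\ge b'd_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Under (i), Lemma~\ref{lem:lower1} shows that $k_0+1$ has a strictly larger criterion than $k_0$ infinitely often. Under (ii), take $b<b'<b^\star$ and the pairs $(n,k)$ of Lemma~\ref{lem:lower2}. By \eqref{lambdaG} and \eqref{lil}, for large $n$,
\[
\Lambda_n(k)-\pen(k,n)+\pen(k_0,n)\ge(b'-b)d_k-CK_n\log n-2\LL.
\]
This is eventually positive, since $d_k$ is at least a positive power of $n$.
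\end{proof}

\section{Context Trees of Unbounded Depth}\label{trees}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We first exclude overestimation. Let $u$ be a memory word, and let $\mathcal S$ be the family of sets $\{wu\colon w\in T\}$, where $T$ is a tree with more than one leaf. If $u$ is an internal node of $\hat T_n$, the leaves of $\hat T_n$ with suffix $u$ form a set $S\in\mathcal S$, and replacing them by $u$ gives another tree. So it is enough to prove that, eventually almost surely,
\begin{equation}\label{prune}
\log\ML_n(S)-\log\ML_n(\{u\})<(|S|-1)\rho_n\qquad\text{for all }S\in\mathcal S.
\end{equation}
If $P(u)=0$ the left-hand side is zero. Assume $P(u)>0$, so that $p_s=p_u$ for all $s\in S$ of positive probability.

A time $i$ is counted for $u$ but for no word of $S$ only if $X_1^{i-1}=wu$ with $w$ an internal node of $T$. There are fewer than $|S|$ such times. Bounding $\ML_n(\{u\})$ from below by the likelihood under $p_u$, we see that the left-hand side of \eqref{prune} is at most $G_n(S)+C|S|$.

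A tree with $l$ leaves has fewer than $2l$ nodes, and it is determined by listing in depth-first order which of them are leaves. Hence there are at most $4^l$ such trees, and Lemma~\ref{lem:master} applies with $h(S)=2|S|$. Fix $1<c'<c<\liminf\rho_n/\LL$ and choose $\theta,\epsilon$ with $(1+\epsilon)/\theta<c'$. Using only $U_{n,\delta}(S)\le|S|$, we get that eventually almost surely
\[
G_n(S)+C|S|\le c'(|S|+1)\LL\qquad\text{for all }S\in\mathcal S.
\]
This proves \eqref{prune} for all $S$ with $|S|>(c+c')/(c-c')$. For the finitely many other sets, \eqref{prune} follows from \eqref{lil}, because $|S|-1\ge1$.

We next exclude underestimation. If $u$ is not a memory word, there are $r\ge1$ and $w\in A^r$ with $P(wu)>0$ and $p_{wu}\ne p_u$. Let $S=\{wu\colon w\in A^r\}$. By the ergodic theorem,
\[
\frac1n\bigl[\log\ML_n(S)-\log\ML_n(\{u\})\bigr]\;\longrightarrow\sum_{s\in S\colon P(s)>0}P(s)D(p_s\|p_u)>0.
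\]
Since $\rho_n=o(n)$, eventually any tree with the leaf $u$ is improved by replacing $u$ by $S$. No suffix of $u$ is a memory word, so the same holds for each of them. Thus eventually no suffix of $u$, including $u$ itself, is a leaf of $\hat T_n$. This means that $u$ is an internal node.

Finally, let $m=2$ and $\rho_n\le\LL$. For the uniform source, Lemma~\ref{lem:lower1} shows that the tree $A$ is infinitely often preferred to the true tree, whose only leaf is the empty word.
\end{proof}

\section{Discussion}\label{discussion}

We have shown that a penalty of order $\LL$ identifies the order of a Markov chain with no restriction on the candidate orders. For penalties $c\,d_k\LL$ the lack of an upper bound costs nothing, even in the constant, because the threshold $(m-1)^{-2}$ is already forced by the comparison of orders $0$ and $1$. What the large orders require is a term $b\,d_k$ that does not grow with $n$. For chains with full support its critical size is $1/2$ per parameter, as the chi-square approximation suggests. The only exception is the uniform source, for which the orders near $\log_mn$ raise it to $\beta_m$.

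Our results do not decide the boundary case $b=b^\star$. For context trees with $m\ge3$, Lemma~\ref{lem:lower1} and Theorem~\ref{thm:tree} place the critical constant per leaf between $1/(m-1)$ and $1$, and we have not determined it. We have also not treated the convention in which only visited leaves are charged. There a tree with few leaves can be very deep, and the count of trees used in Section~\ref{trees} no longer applies.

\appendices
\section{Proofs of auxiliary results}

We use throughout the function $f(u)=(1+u)\log(1+u)-u$, $u\ge-1$. By Taylor's formula,
\[
f(u)=u^2\psi(u),\qquad\psi(u)=\int_0^1\frac{1-v}{1+uv}\,dv.
\]
The function $\psi$ is positive, continuous and decreasing, with $\psi(-1)=1$ and $\psi(0)=1/2$.

\begin{proof}[Proof of Proposition~\ref{prop:kt}]
By concavity of the logarithm, the midpoint and trapezoid rules give
\[
\sum_{i=0}^{N_a-1}\log\bigl(tp(a)+i+\tfrac12\bigr)\ge\int_{tp(a)}^{tp(a)+N_a}\log x\,dx,\qquad
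\sum_{i=0}^{N-1}\log(t+i)\le\int_t^{t+N}\log x\,dx-\frac12\log\Bigl(1+\frac Nt\Bigr).
\]
In addition,
\[
\sum_{i=0}^{N-1}\log\frac{t+i+m/2}{t+i}\le\frac m2\sum_{i=0}^{N-1}\frac1{t+i}\le\frac m{2t}+\frac m2\log\Bigl(1+\frac Nt\Bigr).
\]
Let $\tau=N/(N+t)$ and $\tilde q=\tau q+(1-\tau)p$. Evaluating the integrals shows that
\[
\sum_a\int_{tp(a)}^{tp(a)+N_a}\log x\,dx-\int_t^{t+N}\log x\,dx-\log p(y)=(N+t)D(\tilde q\|p).
\]
From \eqref{ktdef} we conclude that
\begin{equation}\label{ktbasic}
\log R_{p,t}(y)\ge(N+t)D(\tilde q\|p)-\frac{m-1}2\log\Bigl(1+\frac Nt\Bigr)-\frac m{2t}.
\end{equation}
For $p(a)>0$ put $u_a=q(a)/p(a)-1$. Then $D(q\|p)=\sum_ap(a)f(u_a)$ and $D(\tilde q\|p)=\sum_ap(a)f(\tau u_a)$, so
\begin{equation}\label{shrink}
(N+t)D(\tilde q\|p)\ge\tau\,G_p(y)\min_a\frac{\psi(\tau u_a)}{\psi(u_a)}.
\end{equation}
The ratio $\psi(\tau u)/\psi(u)$ is at least $1$ for $u\ge0$. For $-\eta\le u<0$ it is at least $1-\eta$, because $\psi(\tau u)\ge1/2$ and $\psi(u)\le1/(2(1-\eta))$. This proves (i).

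By uniform continuity of $\psi$ on $[-1,0]$, there is $\sigma\in(0,1)$ such that $\tau\psi(\tau u)/\psi(u)\ge\theta$ for all $u\ge-1$ and all $\tau\in[1/(1+\sigma),1]$. If $\sigma N\ge1$, let $t=2^i$ be the largest power of two not exceeding $\sigma N$. Then $0\le i\le\log_2N$, $\tau\ge1/(1+\sigma)$ and $N/t\le2/\sigma$. So (ii) follows from \eqref{ktbasic} and \eqref{shrink}. The finitely many strings with $\sigma N<1$ are covered by taking $i=0$ and enlarging $C$.
\end{proof}

\begin{lemma}\label{lem:var}
For an irreducible Markov chain of order $k_0$ there is a constant $C$ such that, for all $n>k\ge k_0$, $s\in A^k$ and $a\in A$,
\[
\operatorname{Var}N_n(s,a)\le C(k+1)\,nP(sa).
\]
\end{lemma}

\begin{proof}
Assume $P(sa)>0$ and let $I_i$ be the indicator of $X_{i-k}^i=sa$. The pairs with $|i-i'|\le k$ contribute at most $(2k+1)nP(sa)$ to the variance.

Let $\Pi$ be the transition matrix of the blocks of length $k_0$ with positive probability. Let $u$ and $v$ be the last and the first $k_0$ letters of $sa$. For $d>k$,
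\[
\operatorname{Cov}(I_i,I_{i+d})=\frac{P(sa)^2}{P(v)}\bigl[\Pi^{d-k+k_0-1}(u,v)-P(v)\bigr].
\]
Let $\Pi_\infty$ be the matrix whose rows all equal the stationary distribution. By irreducibility $I-\Pi+\Pi_\infty$ is invertible, and
\[
\sum_{r=0}^{R-1}(\Pi^r-\Pi_\infty)=(I-\Pi^R)(I-\Pi+\Pi_\infty)^{-1}
\]
is bounded in $R$, also in the periodic case. For each $i$, the sum of the covariances over $k<d\le n-i$ is therefore at most $CP(sa)^2$. Summing over $i$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
All estimates below are uniform over the $k$ in the statement. For large $n$ these satisfy $k\le K_n$ and $m^k\ge n/\omega_n$. Let $\lambda=(n-k)/m^k$ and
\[
F_\mu(x)=\mu f(x/\mu-1)=x\log(x/\mu)-x+\mu.
\]
Then $0\le F_\mu(x)\le(x-\mu)^2/\mu$, $\E F_\mu(Z_\mu)=\phi(\mu)\le1$, and
\begin{equation}\label{decomp}
G_n(A^k)=\sum_{s\in A^k}\sum_{a\in A}F_{\lambda/m}(N_n(s,a))-\sum_{s\in A^k}F_\lambda(N_n(s)).
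\end{equation}

We first compute the mean. Each counter $N$ in \eqref{decomp} is a sum of indicators $I_i$ of the occurrence of a word $w$ of length $l\in\{k,k+1\}$, at $n-k$ consecutive positions. Its mean $\mu=(n-k)m^{-l}$ is the corresponding subscript of $F$, and its variance is at most $2l\mu$. Hence $\E F_\mu(N)\le2l$. At most $2m^{l/2}$ words have a period not exceeding $l/2$. Replacing $\E F_\mu(N)$ by $\phi(\mu)$ for these words causes a total error $o(m^k)$.

For any other word, $\E I_iI_{i'}\le m^{-3l/2}$ when $0<|i-i'|<l$. Also, $I_i$ is independent of the family $\{I_{i'}\colon|i-i'|\ge l\}$. In this situation the Chen-Stein bound \cite[Theorem~1]{agg} states that the total variation distance between $N$ and $Z_\mu$ is at most
\[
\sum_{|i-i'|<l}\E I_i\,\E I_{i'}+\sum_{0<|i-i'|<l}\E I_iI_{i'}\;\le\;4nl\,m^{-3l/2}\;\le\; n^{-1/2}(\log n)^C.
\]
Both $\mu$ and $1/\mu$ are at most a power of $\log n$, so $F_\mu(x)\le(\log n)^C(1+x^{3/2})$. The second moments of $N$ and $Z_\mu$ are also at most a power of $\log n$. Thus $F_\mu(N)$ and $F_\mu(Z_\mu)$ have $L^{4/3}$ norms at most $(\log n)^C$. A maximal coupling and H\"older's inequality give
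\[
|\E F_\mu(N)-\phi(\mu)|\le n^{-1/8}(\log n)^C.
\]
Altogether,
\[
\E G_n(A^k)=m^{k+1}\phi(\lambda/m)-m^k\phi(\lambda)+o(m^k)=d_k\,\bigl(g_m(\lambda)+o(1)\bigr).
\]

To prove concentration, write
\[
G_n(A^k)=\sum_{s,a}N_n(s,a)\log N_n(s,a)-\sum_sN_n(s)\log N_n(s)+(n-k)\log m.
\]
Changing one letter of the sample affects at most $k+1$ blocks of length $k+1$. Each of them moves at most four counters by one unit, so $G_n(A^k)$ changes by at most $4(k+1)(1+\log n)$. By the bounded differences inequality \cite{mcd},
\[
\Prob\bigl(|G_n(A^k)-\E G_n(A^k)|>n^{2/3}\bigr)\le2\exp\Bigl(-\frac{n^{1/3}}{C(\log n)^4}\Bigr).
\]
This is summable over $k\le K_n$ and $n$. Since $n^{2/3}=o(m^k)$, the Borel-Cantelli lemma gives the result.
\end{proof}

\begin{lemma}\label{lem:beta}
For every $m\ge2$ we have $1/2<\beta_m<1$.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_m$ be independent Poisson variables with mean $\lambda/m$, and let $V$ be their sum. Then
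\[
(m-1)g_m(\lambda)=\E\sum_{a=1}^mV_a\log\frac{mV_a}{V}.
\]
Given $V=N\ge1$, Jensen's inequality bounds the conditional mean of the sum by
\[
N\log\E\Bigl[m\sum_aV_a^2/N^2\,\Big|\,V=N\Bigr]=N\log\Bigl(1+\frac{m-1}N\Bigr)\le m-1.
\]
Hence $g_m(\lambda)\le1-e^{-\lambda}$.

Next, $f(u)=u^2/2-u^3/6+u^4/12+O(|u|^5)$ uniformly in $u\ge-1$, and $\phi(\lambda)=\lambda\,\E f(Z_\lambda/\lambda-1)$. The central moments of $Z_\lambda$ of orders $2$, $3$ and $4$ are $\lambda$, $\lambda$ and $3\lambda^2+\lambda$, and its fifth absolute central moment is $O(\lambda^{5/2})$. As $\lambda\to\infty$ we get
\[
\phi(\lambda)=\frac12+\frac1{12\lambda}+O(\lambda^{-3/2}),\qquad g_m(\lambda)=\frac12+\frac{m+1}{12\lambda}+O(\lambda^{-3/2}).
\]
So $1/2<g_m(\lambda)<3/4$ for all large $\lambda$, while $g_m\le1-e^{-\lambda}$ is bounded away from $1$ on bounded intervals.
\end{proof}

\end{document}
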